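\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\def\epsilon{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Slow Entropy of Quasi-Unipotent Flows by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
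Kanigowski, Vinhage and Wei showed that the topological and metric slow entropies of a quasi-unipotent flow on a finite volume homogeneous space are equal, and expressed them through the Jordan blocks of the generator. We give a short, self-contained proof. The main step, passing from Hamming balls to Bowen balls, is done by halving the time interval. The only fact about polynomials that it uses is the equivalence of norms in finite dimension. Neither compactness nor ergodicity plays a role. We also recover the formula for sequence entropy on compact spaces.
\end{abstract}

\section{Introduction}

Nearby orbits of a quasi-unipotent flow separate at most polynomially, so classical entropy cannot tell two such flows apart. Finer invariants are the \emph{sequence entropy} of A.~G.~Kushnirenko \cite{Kus} and the \emph{slow entropy} of A.~Katok and J.-P.~Thouvenot \cite{KT}. B.~Host, B.~Kra and A.~Maass \cite{HKM} found the topological orbit growth of nilsystems and asked for its measure-theoretic counterpart. A.~Kanigowski, K.~Vinhage and D.~Wei \cite{KVW} computed both for all quasi-unipotent flows on finite volume homogeneous spaces (Theorem \ref{thm:main}). The purpose of this paper is to simplify the proof of their theorem.

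The difficult part is the lower bound for metric slow entropy. One must show that two orbits which are close for \emph{most} of a time interval are close for a long \emph{uninterrupted} time. A priori they could part and meet again many times, and could do so in a cusp, where the injectivity radius is small. In \cite{KVW} the interval is cut at the successive times of approach and separation. Each piece is estimated by the Brudnyi--Ganzburg inequality for sublevel sets of polynomials, and visits to the cusp are controlled by the ergodic theorem. A second argument was found by the same authors with P.~Kunde \cite{KKVW} in their work on abelian unipotent actions. It combines the Brudnyi--Ganzburg inequality with the Besicovitch covering theorem. The recent $S$-arithmetic extension by J.~Imomov \cite{Imo} takes its lower bound from \cite{KVW}.

We replace these arguments by one induction (Lemma \ref{lem:bisection}). If two orbits are very close for most of an interval, the same is true on one of its halves. By induction, their displacement on that half is governed by a single small polynomial. This polynomial is then \emph{very} small on average over the half, and hence small on the whole interval. The orbits are never examined on the other half, so there are no returns to list and no estimates to sum. No stopping times, covering theorem, sublevel set inequality or ergodic theorem are needed, and the conclusion holds on the entire interval.

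The remaining steps are short versions of known ones, and we prove them in full. The plan of comparing Hamming balls with Bowen balls, and of finding the volume of the latter by rescaling polynomials, is that of \cite{KVW}. As in \cite{KKVW}, we measure displacement in the Lie algebra and use a filtration by kernels. The inequality between metric and topological slow entropy is due to \cite{KT} for compact spaces; we prove it by shrinking atoms to compact sets, as in M.~Misiurewicz's proof of the variational principle \cite{Mis}. The use of polynomial divergence to keep nearby orbits together is familiar from the work of M.~Ratner \cite{Rat}.

\paragraph{Plan of the paper.}
Sections \ref{sec:defs} and \ref{sec:results} contain definitions and statements, and Section \ref{sec:prelims} sets up coordinates. Section \ref{sec:top} bounds the topological slow entropy from above. Section \ref{sec:metric} contains the bisection argument and finishes the proof of Theorem \ref{thm:main}. Section \ref{sec:seq}, which is not needed for that theorem, treats sequence entropy.

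\subsection{Definition of Slow Entropy}\label{sec:defs}

Let $G$ be a connected Lie group with Lie algebra $\mfg$, let $\Gamma\subset G$ be a lattice, and put $X=\Gamma\backslash G$. We give $X$ its Haar probability measure $\mu$ and the distance $d$ induced by a left-invariant Riemannian metric on $G$. An element $U\in\mfg$ generates the $\mu$-preserving flow $\varphi_t(x)=x\exp(tU)$, and we write $x_t=\varphi_t(x)$.

We use the polynomial scales $a_\chi(T)=T^\chi$. Accordingly, the growth exponent of a function $F\ge1$ is
\[
\gr F=\sup\Big\{\chi\ge0:\ \limsup_{T\to\infty}F(T)/T^\chi>0\Big\}.
\]

\subsubsection{Topological Slow Entropy}

A \emph{Bowen ball} is an open ball for the distance $d_T(x,y)=\max_{0\le t\le T}d(x_t,y_t)$. For a nonempty compact $K\subset X$, let $N(K,T,\epsilon)$ be the least size of a cover of $K$ by such balls of radius $\epsilon$.

\begin{definition}
The \emph{topological slow entropy} is $\htop=\sup_K\lim_{\epsilon\to0}\gr N(K,\cdot,\epsilon)$.
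\end{definition}

The largest number of disjoint Bowen balls of radius $\epsilon$ centred in $K$ lies between $N(K,T,2\epsilon)$ and $N(K,T,\epsilon)$, so packings give the same invariant. Any two left-invariant Riemannian metrics are bi-Lipschitz equivalent, so the choice of metric does not matter either.

\subsubsection{Metric Slow Entropy}

Let $\cP$ be a finite measurable partition of $X$. The \emph{Hamming distance} of $x$ and $y$ is the proportion of $t\in[0,T]$ for which $x_t$ and $y_t$ lie in different atoms of $\cP$. It satisfies the triangle inequality. Let $S(\cP,T,\epsilon)$ be the least number of open Hamming balls of radius $\epsilon$ whose union has measure greater than $1-\epsilon$. This number can only increase as $\epsilon$ decreases.

\begin{definition}
The \emph{metric slow entropy} is $h_\mu=\sup_{\cP}\lim_{\epsilon\to0}\gr S(\cP,\cdot,\epsilon)$.
\end{definition}

\subsection{Statement of the Main Theorem}\label{sec:results}

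The flow is \emph{quasi-unipotent} if $U=U'+Q$, where $[U',Q]=0$, the operator $D=\ad_{U'}$ is nilpotent, and the group $\{e^{t\ad_Q}:t\in\R\}$ has compact closure. Let $m_1+1,\dots,m_\ell+1$ be the sizes of the Jordan blocks of $D$. Then $(m_1,\dots,m_\ell)$ is the \emph{chain structure} of \cite{KVW}. Indeed, a chain basis in the sense of that paper is a Jordan basis for $D$, with one block for each chain and two for each double chain.

\begin{theorem}[\cite{KVW}]\label{thm:main}
For a quasi-unipotent flow with chain structure $(m_1,\dots,m_\ell)$ on any finite volume space $\Gamma\backslash G$,
\[
\htop=h_\mu=R,\qquad\text{where}\quad R=\sum_{i=1}^{\ell}\frac{m_i(m_i+1)}{2}.
\]
\end{theorem}

We will show in turn that $\htop\le R$, that $h_\mu\le\htop$, and that $h_\mu\ge R$.

\section{Preliminaries on Homogeneous Spaces}\label{sec:prelims}

By averaging over a compact group, choose an inner product on $\mfg$ preserved by every $e^{t\ad_Q}$. We use it to define the distance $d$, the norm $\norm{\cdot}$, and the Lebesgue measure $\vol$ on $\mfg$. The length of a set $E\subset\R$ is $|E|$. We write $a\asymp b$ if each side is at most a constant times the other.

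\subsection{Exponential Coordinates}

The path $s\mapsto z\exp(sw)$, $0\le s\le1$, has length $\norm w$, so
\begin{equation}\label{eq:length}
d(z,z\exp w)\le\norm w\qquad(z\in X,\ w\in\mfg).
\end{equation}

\begin{lemma}\label{lem:chart}
Let $K\subset X$ be compact. Every sufficiently small $r>0$ has the following property. For all $z\in K$, the map $w\mapsto z\exp w$ is injective on the ball $\{\norm w\le r\}$, and $\mu(z\exp W)\asymp\vol(W)$ for Borel subsets $W$ of this ball, uniformly in $z$ and $W$.
\end{lemma}

We call such an $r$ \emph{admissible} for $K$.

\begin{proof}
Take $r$ so small that $\exp$ is a diffeomorphism near the closed ball. Write $z=\Gamma g$ with $g$ in a fixed compact subset of $G$. If $z\exp w=z\exp w'$, then $g\exp(w)\exp(-w')g^{-1}\in\Gamma$. For small $r$ this element is close to the identity, uniformly in $g$. Since $\Gamma$ is discrete, it is the identity, and $w=w'$. Hence $\mu(z\exp W)$ is the Haar measure of $\exp W$ in $G$. Finally, the Jacobian of $\exp$ is bounded away from $0$ and $\infty$ on the ball.
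\end{proof}

Call a set \emph{$\delta$-small} if any two of its points $z,z'$ satisfy $z'=z\exp w$ for some $w$ with $\norm w\le\delta$. Every compact set has a finite Borel partition into $\delta$-small sets. To see this, take an open neighbourhood $\Omega$ of the identity with $\Omega^{-1}\Omega\subset\exp\{\norm w\le\delta\}$, cover the set by finitely many sets $z\Omega$, and remove the overlaps.

\subsection{Divergence of Orbits}

Put $A_t=e^{-t\ad_U}$. Since $\exp(-tU)\exp(v)\exp(tU)=\exp(A_tv)$, we have
\begin{equation}\label{eq:conj}
y=x\exp v\quad\Longleftrightarrow\quad y_t=x_t\exp(A_tv).
\end{equation}
This holds for all $t\in\R$ and all $v\in\mfg$, however large. Let $m=\max_i m_i$. As $\ad_Q$ commutes with $D$ and generates isometries,
\begin{equation}\label{eq:poly}
\norm{A_tv}=\norm{e^{-tD}v}=\Big\lVert\sum_{k=0}^m\frac{(-t)^k}{k!}D^kv\Big\rVert .
\end{equation}
Let $\Pol$ be the space of $\mfg$-valued polynomials of degree at most $m$. It has finite dimension, so all norms on it are equivalent.

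\begin{lemma}\label{lem:half}
There is $L\ge1$ such that, for every $v\in\mfg$:
\begin{enumerate}
\item[(a)] $\norm{A_tv}\le L\norm v$ for $|t|\le1$;
\item[(b)] if $I$ is a compact interval of positive length and $J$ is either half of $I$, then
\[
\max_{t\in I}\norm{A_tv}\le\frac{L}{|J|}\int_J\norm{A_tv}\,dt.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by continuity. For (b), use \eqref{eq:poly} and an affine change of variable taking $I$ to $[0,2]$ and $J$ to $[0,1]$. The claim becomes a comparison of the two norms $\max_{[0,2]}\norm{p}$ and $\int_0^1\norm{p(s)}\,ds$ on $\Pol$.
\end{proof}

\section{Upper Bound for Topological Slow Entropy}\label{sec:top}

The linear model of a Bowen ball is
\[
V_T=\{v\in\mfg:\ \norm{A_tv}\le1\text{ for all }t\in[0,T]\}.
\]

\begin{lemma}\label{lem:volume}
If $r$ is admissible for a compact set $K$, then $\mu\big(x\exp(rV_T)\big)\asymp T^{-R}$, uniformly in $x\in K$ and $T\ge1$.
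\end{lemma}

\begin{proof}
By Lemma \ref{lem:chart} it is enough to show that $\vol(V_T)\asymp T^{-R}$. For $0\le j\le m$ choose $\mfg_j$ with $\ker D^{j+1}=\ker D^j\oplus\mfg_j$, and write $v=\sum_j v_j$ with $v_j\in\mfg_j$. For $T\ge1$,
\[
\max_{0\le t\le T}\norm{A_tv}
\ \asymp\ \max_{0\le k\le m}T^k\norm{D^kv}
\ \asymp\ \max_{0\le k\le j\le m}T^k\norm{v_j}
\ =\ \max_{0\le j\le m}T^j\norm{v_j}.
\]
The first step compares two norms of the polynomial $s\mapsto e^{-sTD}v$: its maximum on $[0,1]$ and the size of its largest coefficient. The second holds because the seminorms $\norm{D^kv}$ and $\max_{j\ge k}\norm{v_j}$ have the same null space $\ker D^k$, and so are equivalent.

Thus $V_T$ lies between two fixed multiples of the set $\{v:\norm{v_j}\le T^{-j}\text{ for all }j\}$, whose volume is a constant times $T^{-\sum_j j\dim\mfg_j}$. A Jordan block of size $m_i+1$ contributes one to each of $\dim\mfg_0,\dots,\dim\mfg_{m_i}$. Therefore $\sum_j j\dim\mfg_j=\sum_i(0+1+\dots+m_i)=R$.
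\end{proof}

\begin{proposition}\label{prop:upper}
For every compact $K$ and every $\epsilon>0$, we have $N(K,T,\epsilon)=O(T^R)$ for $T\ge1$.
\end{proposition}

\begin{proof}
Fix an admissible $r<\epsilon/2$. By \eqref{eq:length} and \eqref{eq:conj}, every point of $x\exp(rV_T)$ is within $d_T$-distance $r$ of $x$. So if the points of $F\subset K$ have mutual $d_T$-distances at least $\epsilon$, the sets $x\exp(rV_T)$, $x\in F$, are disjoint. Lemma \ref{lem:volume} gives $\#F=O(T^R)$. When $F$ is maximal, the Bowen balls of radius $\epsilon$ centred in $F$ cover $K$.
\end{proof}

\section{Metric Slow Entropy and the Variational Principle}\label{sec:metric}

We will twice use the following estimate. Let $0<\epsilon<1$, let $K$ be compact with $\mu(X\setminus K)<\epsilon^2/3$, and put
\[
Y_T=\big\{x\in K:\ |\{t\in[0,T]:x_t\notin K\}|<\epsilon T/2\big\}.
\]
Since $\mu$ is invariant, the time spent outside $K$ has mean $T\mu(X\setminus K)$. By Markov's inequality, for every $T>0$,
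\begin{equation}\label{eq:markov}
\mu(X\setminus Y_T)\le(1+2/\epsilon)\,\mu(X\setminus K)<\epsilon .
\end{equation}

\subsection{From Bowen Balls to Hamming Balls}

\begin{proposition}\label{prop:goodwyn}
For every finite measurable partition $\cP$ and every $0<\epsilon<1$, there are a compact set $K$ and $\delta>0$ such that $S(\cP,T,\epsilon)\le N(K,T,\delta)$ for all $T>0$.
\end{proposition}

\begin{proof}
By regularity of $\mu$, choose a compact subset of each atom so that the union $K$ of these subsets satisfies $\mu(X\setminus K)<\epsilon^2/3$. Choose $\delta>0$ so that their mutual distances are at least $2\delta$.

Let $x,y\in Y_T$ lie in one Bowen ball of radius $\delta$. For $t\in[0,T]$, the points $x_t$ and $y_t$ share an atom whenever both are in $K$. So the Hamming distance of $x$ and $y$ is less than $\epsilon$. Hence the part of $Y_T$ in each such Bowen ball lies in one Hamming ball of radius $\epsilon$. Since $Y_T\subset K$, the claim follows from \eqref{eq:markov}.
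\end{proof}

\subsection{From Hamming Balls to Bowen Balls}

Put $\theta=1/(2L)$, with $L$ from Lemma \ref{lem:half}. This constant is fixed before any compact set is chosen.

\begin{lemma}[Bisection]\label{lem:bisection}
Let $r$ be admissible for a compact set $K$, and let $x,y\in X$. Call a time $t$ \emph{good} if
\[
x_t\in K\qquad\text{and}\qquad y_t=x_t\exp w\ \text{ for some }w\text{ with }\norm w\le\theta r,
\]
and \emph{bad} otherwise. Let $I$ be a compact interval of positive length in which the proportion of bad times is at most $\theta$. Then there is $v\in\mfg$ such that
\[
y=x\exp v\qquad\text{and}\qquad\norm{A_tv}\le r\ \text{ for all }t\in I.
\]
\end{lemma}

\begin{proof}
We prove the lemma for $|I|\le2^n$ by induction on $n\ge0$.

If $|I|\le1$, pick a good time $s\in I$ with its vector $w$, and put $v=A_{-s}w$. Then $y=x\exp v$ by \eqref{eq:conj}. By Lemma \ref{lem:half}(a), $\norm{A_tv}=\norm{A_{t-s}w}\le L\theta r\le r$ on $I$.

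For the inductive step, choose a half $J$ of $I$ in which the proportion of bad times is at most $\theta$. The inductive hypothesis gives $v$ with $y=x\exp v$ and $\norm{A_tv}\le r$ on $J$. At a good time $t\in J$ we have
\[
x_t\exp(A_tv)=y_t=x_t\exp w,
\]
where $x_t\in K$ and both vectors have norm at most $r$. Since $r$ is admissible, $A_tv=w$. So on $J$, the norm $\norm{A_tv}$ is at most $\theta r$ at good times and at most $r$ at bad times. By Lemma \ref{lem:half}(b),
\[
\max_{t\in I}\norm{A_tv}\le\frac L{|J|}\int_J\norm{A_tv}\,dt\le L(\theta r+\theta r)=r.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
There are a finite Borel partition $\cP$ and $\epsilon,c>0$ such that $S(\cP,T,\epsilon)\ge cT^R$ for all $T\ge1$.
\end{proposition}

\begin{proof}
Put $\epsilon=\theta/3\le1/6$. Choose a compact $K$ with $\mu(X\setminus K)<\epsilon^2/3$, and then an admissible $r$. Let $\cP$ consist of $X\setminus K$ and a finite partition of $K$ into $\theta r$-small sets.

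Suppose that a Hamming ball $B$ of radius $\epsilon$ contains a point $x\in Y_T$, and let $y\in B$. At a bad time for $x,y$, either $x_t\notin K$, or $x_t$ and $y_t$ lie in different atoms. The proportion of bad times in $[0,T]$ is therefore less than $\epsilon/2+2\epsilon<\theta$. Lemma \ref{lem:bisection} gives
\[
B\subset x\exp(rV_T).
\]
By Lemma \ref{lem:volume}, $\mu(B)\le CT^{-R}$, with $C$ independent of $B$ and $T$.

If a union of Hamming balls of radius $\epsilon$ has measure greater than $1-\epsilon$, then by \eqref{eq:markov} it meets $Y_T$ in measure greater than $1-2\epsilon$. So it has at least $(1-2\epsilon)T^R/C$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:lower}, \ref{prop:goodwyn} and \ref{prop:upper} give, in this order, the three inequalities $R\le h_\mu\le\htop\le R$.
\end{proof}

\begin{remark}
Lemma \ref{lem:bisection} uses injectivity only at good times. At all other times the bound on $A_tv$ comes from the inductive hypothesis, which is a statement in $\mfg$. This is why cusps need no separate treatment.
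\end{remark}

\section{Sequence Entropy on Compact Spaces}\label{sec:seq}

Let $X$ be compact, and let $t_k=C\lambda^k$ with $C>0$ and $\lambda>1$. The \emph{metric sequence entropy} is
\[
\sup_{\cP}\limsup_{n\to\infty}\frac1nH(\cP_n),\qquad\text{where}\quad\cP_n=\bigvee_{k=1}^n\varphi_{-t_k}\cP
\]
and $H$ is Shannon entropy. We take $\cP$ finite. Countable partitions of finite entropy give the same supremum, since $H(\cP_n)\le H(\cP'_n)+nH(\cP\mid\cP')$ for any finite approximation $\cP'$. The \emph{topological sequence entropy} is $\lim_{\epsilon\to0}\limsup_n\frac1n\log N_n(\epsilon)$. Here $N_n(\epsilon)$ is the least number of $\epsilon$-balls covering $X$ in the distance $\rho_n(x,y)=\max_{1\le k\le n}d(x_{t_k},y_{t_k})$.

\begin{theorem}[\cite{KVW}]
For a quasi-unipotent flow on a compact space $\Gamma\backslash G$, both sequence entropies along $(t_k)$ equal $R\log\lambda$.
\end{theorem}

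\begin{proof}
\emph{Upper bounds.} Since $\rho_n\le d_{t_n}$, the topological bound follows from Proposition \ref{prop:upper}. Given $\cP$ and $\epsilon$, take $K$ and $\delta$ as in the proof of Proposition \ref{prop:goodwyn}. By Proposition \ref{prop:upper}, $X$ has a partition $\cQ$ into $O(\lambda^{nR})$ sets, each contained in a $d_{t_n}$-ball of radius $\delta$. For $k\le n$, on the event $x_{t_k}\in K$, the $\cQ$-atom of $x$ determines the $\cP$-atom of $x_{t_k}$. Hence
\[
H(\varphi_{-t_k}\cP\mid\cQ)\le\eta:=H(\{K,X\setminus K\})+\mu(X\setminus K)\log\#\cP .
\]
It follows that $H(\cP_n)\le H(\cQ)+n\eta\le nR\log\lambda+n\eta+O(1)$, and $\eta\to0$ as $\epsilon\to0$.

\emph{Lower bounds.} As in \cite{KVW}, we argue by induction along the sequence. There is $M\ge1$ such that
\begin{equation}\label{eq:sample}
\max_{0\le t\le t_{k+1}}\norm{A_tv}\le M\max_{1\le j\le k}\norm{A_{t_j}v}\qquad(k\ge1,\ v\in\mfg).
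\end{equation}
For $k\le m$ this holds because $A_t$ is bounded on bounded intervals. For $k>m$, rescale time by $t_k$ and compare the norms $\max_{[0,\lambda]}\norm p$ and $\max_{0\le i\le m}\norm{p(\lambda^{-i})}$ on $\Pol$.

Let $r$ be admissible for $X$. Suppose that $y_{t_k}=x_{t_k}\exp w_k$ with $\norm{w_k}\le r/M$ for $1\le k\le n$. Put $v=A_{-t_1}w_1$, so that $y=x\exp v$. If $k<n$ and $A_{t_j}v=w_j$ for all $j\le k$, then $\norm{A_{t_{k+1}}v}\le r$ by \eqref{eq:sample}, and admissibility gives $A_{t_{k+1}}v=w_{k+1}$. Thus $A_{t_k}v=w_k$ for all $k\le n$, and $v\in rV_{t_n}$ by \eqref{eq:sample}.

By Lemma \ref{lem:volume}, for each $x$ the set of such $y$ has measure $O(\lambda^{-nR})$. This bounds the measure of every atom of $\cP_n$ when the atoms of $\cP$ are $(r/M)$-small. It also bounds the measure of every $\rho_n$-ball of sufficiently small fixed radius. Both lower bounds follow.
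\end{proof}

\begin{thebibliography}{9}

\bibitem{HKM}
B.~Host, B.~Kra and A.~Maass, \emph{Complexity of nilsystems and systems lacking nilfactors}, J. Anal. Math. \textbf{124} (2014), 261--295.

\bibitem{Imo}
J.~Imomov, \emph{Slow entropy of quasi-unipotent actions on $S$-arithmetic homogeneous spaces}, arXiv:2610.39722.

\bibitem{KKVW}
A.~Kanigowski, P.~Kunde, K.~Vinhage and D.~Wei, \emph{Slow entropy of higher rank abelian unipotent actions}, arXiv:2005.02212.

\bibitem{KVW}
A.~Kanigowski, K.~Vinhage and D.~Wei, \emph{Slow entropy of some parabolic flows}, Comm. Math. Phys. \textbf{370} (2019), 449--474. Our description of the proof follows arXiv:1711.09460.

\bibitem{KT}
A.~Katok and J.-P.~Thouvenot, \emph{Slow entropy type invariants and smooth realization of commuting measure-preserving transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 323--338.

\bibitem{Kus}
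A.~G.~Kushnirenko, \emph{On metric invariants of entropy type}, Russian Math. Surveys \textbf{22} (1967), no.~5, 53--61.

\bibitem{Mis}
M.~Misiurewicz, \emph{A short proof of the variational principle for a $\mathbb{Z}_+^N$ action on a compact space}, Ast\'erisque \textbf{40} (1976), 147--157.

\bibitem{Rat}
M.~Ratner, \emph{Rigidity of horocycle flows}, Ann. of Math. (2) \textbf{115} (1982), 597--614.

\end{thebibliography}

\end{document}
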